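\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,bbm,fullpage,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Av}{\mathbb A}
\newcommand{\1}{\mathbbm 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Cone}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bE}{\mathbf E}
\newcommand{\ex}{\mathsf T}
\newcommand{\Co}{\mathsf{Co}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{Coexistence for symbiotic branching beyond the $L^2$-phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

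\begin{document}

\begin{abstract}
We study symbiotic branching on $\Z^d$, $d\geq3$, with branching rate $\gamma$ and correlation $\rho$. We prove that the two types can coexist at every branching rate if and only if $\rho\leq\cos(2\pi/(d+2))$. Above this value, one type dies out almost surely once $\gamma$ exceeds an explicit constant. Coexistence was previously understood for $\rho\leq0$ and in the region where second moments are bounded. Except at the critical correlation, our arguments apply to every symmetric migration kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Symbiotic branching describes two migrating populations, each of which branches at a rate proportional to the local size of the other. Etheridge and Fleischmann \cite{EF04} introduced it as a family indexed by the correlation $\rho$ between the two branching noises. The family contains the stepping stone model ($\rho=-1$), the mutually catalytic model of Dawson and Perkins \cite{DP98} ($\rho=0$) and the parabolic Anderson model ($\rho=1$). The basic question about its long-time behavior is whether two populations of finite size can both survive.

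\smallskip For $\rho\leq0$, the answer does not depend on the branching rate $\gamma$: coexistence is possible precisely in dimensions $d\geq3$, see \cite{DP98,DM13}. For $\rho=1$ and $d\geq 3$, the mass survives at small $\gamma$ and disappears at large $\gamma$, see \cite{S92,GH07}. The range $\rho\in(0,1)$ in $d\geq3$ was left open in \cite{BDE11,DM13} and, to our knowledge, has remained so. There, second moments stay bounded only if $\rho\gamma$ is small, and the analogy with $\rho=1$ suggests a transition in $\gamma$ for every $\rho>0$.

\smallskip We show that this picture is wrong for small positive $\rho$, and we find the exact point at which it changes. Coexistence is possible at all branching rates if and only if
\[
\rho\leq\rho_{cr}(d)\coloneqq\cos\Big(\frac{2\pi}{d+2}\Big).
\]
For example, $\rho_{cr}(3)=(\sqrt5-1)/4$ and $\rho_{cr}(4)=1/2$.

\smallskip The starting point is an idea of Junk \cite{J23}, who went beyond the $L^2$-phase of the directed polymer by expanding a $p$-th moment, $p<2$, over the collisions of two replicas. That expansion requires $p>1+2/d$. In symbiotic branching, the geometry of a planar cone supplies moment bounds up to an explicit exponent $\kappa(\rho)$, see \cite{BDE11}. The value $\rho_{cr}$ solves $\kappa(\rho)=1+2/d$.

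\subsection{Definition of the model}
Let $a$ be a symmetric probability on $\Z^d$ with $a(0)=0$ whose support generates $\Z^d$, and let $Af(x)=\sum_ya(y)(f(x+y)-f(x))$. We write $P_t(x)$ for the transition kernel of the associated random walk, $P_tf=P_t*f$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. In the \emph{nearest-neighbor case}, $a$ is uniform on the $2d$ neighbors of the origin. For $\gamma>0$ and $\rho\in(-1,1)$, the model is
\begin{equation}\label{eq:sbm}
\begin{split}
\mathrm du_t(x)&=Au_t(x)\dd t+\sqrt{\gamma u_t(x)v_t(x)}\dd B_t(x),\\
\mathrm dv_t(x)&=Av_t(x)\dd t+\sqrt{\gamma u_t(x)v_t(x)}\dd B'_t(x),
\end{split}
\end{equation}
where the $(B(x),B'(x))$, $x\in\Z^d$, are independent pairs of standard Brownian motions with correlation $\rho$, relative to a filtration $(\F_t)$. A \emph{finite solution} is a non-negative weak solution with deterministic initial state and continuous paths in $\ell^1\times\ell^1$. For existence, see \cite{DP98,EF04,DM13}.

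\smallskip The total masses $\bar u_t=\sum_xu_t(x)$ and $\bar v_t=\sum_xv_t(x)$ are non-negative martingales, so they converge. Let
\[
\Co\coloneqq\{\bar u_\infty\bar v_\infty>0\}.
\]
Following \cite{DP98,DM13}, coexistence is \emph{possible} if $\P(\Co)>0$ for some finite solution, and \emph{impossible} otherwise. For $p>1$, set
\[
K_p(t)\coloneqq\sum_xP_t(x)^p,\qquad G_p(T)\coloneqq\int_0^TK_p(t)\dd t,\qquad G_p\coloneqq G_p(\infty).
\]
The walk is transient if and only if $G_2<\infty$. In the nearest-neighbor case, $K_p(t)\asymp(1+t)^{-d(p-1)/2}$, so that
\begin{equation}\label{eq:Gp}
G_p<\infty\quad\iff\quad p>1+\tfrac2d.
\end{equation}
The next theorem collects the earlier results on coexistence.

\begin{thmx}\label{thmx:A}
\begin{enumerate}
\item[(i)] For $\rho<0$, coexistence is possible if and only if $G_2<\infty$. The same holds for $\rho=0$, under a regularity condition on the kernel in the recurrent case.
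\item[(ii)] Let $G_2<\infty$ and $\bar u_0\bar v_0>0$. The total masses are bounded in $L^2$ if and only if $\rho\gamma G_2<1$, and in that case $\P(\Co)>0$.
\end{enumerate}
\end{thmx}
\begin{proof}
Part (i) is due to \cite{DP98} for $\rho=0$ and to \cite{DM13} for $\rho<0$. Part (ii) is the usual second moment computation, which we recall. The function $j(t)=\E\langle u_t,v_t\rangle$ solves $j(t)=\langle P_tu_0,P_tv_0\rangle+\rho\gamma\int_0^tK_2(t-s)j(s)\dd s$. The first term has integral $I\in(0,\bar u_0\bar v_0G_2]$. Hence $J=\int_0^\infty j$ is finite if and only if $\rho\gamma G_2<1$, and then $J=I/(1-\rho\gamma G_2)$. Both total masses have limiting variance $\gamma J$, and if $J<\infty$ then $\E[\bar u_\infty\bar v_\infty]=\bar u_0\bar v_0+\rho\gamma J>0$.
\end{proof}

\subsection{Statement of the main results}
Let
\[
\theta\coloneqq\arccos(-\rho)\in(0,\pi),\qquad\kappa\coloneqq\pi/\theta\in(1,\infty).
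\]
Then $\kappa\leq2$ if and only if $\rho\geq0$, and $\kappa\geq1+2/d$ if and only if $\rho\leq\rho_{cr}(d)$.

\begin{theorem}\label{thm:main}
Consider the nearest-neighbor case with $d\geq3$.
\begin{enumerate}
\item[(i)] If $\rho<\rho_{cr}(d)$, then $\P(\Co)>0$ for every $\gamma>0$ and every finite solution with $\bar u_0\bar v_0>0$.
\item[(ii)] If $\rho=\rho_{cr}(d)$, then coexistence is possible for every $\gamma>0$.
\item[(iii)] If $\rho>\rho_{cr}(d)$, then coexistence is possible for $\gamma<1/(\rho G_2)$ and impossible for
\[
\gamma>\frac{2\kappa^2}{1+2/d-\kappa}.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) follow from a criterion that needs no regularity of the kernel.

\begin{theorem}\label{thm:general}
Let $d\geq1$ and let $a$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\rho\geq0$ and $G_\kappa<\infty$, then for every $\gamma>0$ the total masses are bounded in $L^\kappa$, and $\P(\Co)>0$ whenever $\bar u_0\bar v_0>0$.
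\item[(ii)] If $G_p=\infty$ for some $p\in(\kappa,2]$, then coexistence is impossible for $\gamma>2\kappa^2/(p-\kappa)$.
\item[(iii)] If $G_2=\infty$, then coexistence is impossible for all $\rho\in(-1,1)$ and $\gamma>0$.
\end{enumerate}
\end{theorem}

Below the threshold, the probability of coexistence does not even degenerate as $\gamma\to\infty$.

\begin{proposition}\label{prop:uniform}
Assume $G_p<\infty$ for some $p\in(1,2]$ with $p<\kappa$. For finite solutions started from $u_0=v_0=P_r$, we have $\lim_{r\to\infty}\inf_{\gamma>0}\P(\Co)=1$.
\end{proposition}

\subsection{Strategy of the proof}
After a linear change of coordinates, $(\bar u_t,\bar v_t)$ is a planar Brownian motion in a cone of angle $\theta$, run with the clock $\tau_t=\gamma\int_0^t\langle u_s,v_s\rangle\dd s$. Coexistence means that the clock stops before the boundary is reached. This point of view is due to \cite{DP98,BDE11}.

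\smallskip The clock is a sum over the collisions of the two types, and its mean is infinite outside of the $L^2$-phase. As in \cite{J23}, which in turn credits \cite{CC09}, we take a power $p/2<1$ and use subadditivity to treat the collisions one at a time. Each collision is also recorded by the clock of a local martingale in the same cone, whose moments of order $p<\kappa$ are bounded regardless of $\gamma$. What remains is the series $G_p$.

\smallskip For extinction, we run the same estimate in the other direction. If $G_p=\infty$, then coexistence forces a certain $p$-homogeneous collision functional to diverge. If $p>\kappa$ and $\gamma$ is large, a submartingale shows that this functional is finite.

\smallskip At $\rho_{cr}$ the series diverges logarithmically, and every dyadic scale may contribute. Here we adapt a second feature of \cite{J23}, where a burst of collisions is counted only once. We count a collision at a given scale only if the surrounding mass is still spread out on that scale. The contributions of different scales then telescope, so their sum is bounded. On the other hand, self-duality shows that extinction would force a fixed contribution from infinitely many disjoint ranges of scales.

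\subsection{Discussion of the threshold}
For $d=2$, the formula gives $\rho_{cr}=0$, and coexistence is impossible at that value. Theorem~\ref{thm:main}(ii) shows that the endpoint behaves in the opposite way for $d\geq3$. In particular, the condition $G_\kappa<\infty$ is not necessary for coexistence at all rates. Our proof of (ii) uses $\kappa<2$ in an essential way.

\smallskip For directed polymers, weak disorder also holds at the critical point, where the partition function has tail exponent $1+2/d$, see \cite{JL24,JL25}. That work suggested to us that $1+2/d$ should be sharp here as well. See \cite{JL26} for a recent local limit theorem in the full weak disorder phase, and \cite{HXX26} for critical persistence of superprocesses in a random environment. We use none of these results. In contrast to the critical temperature of the polymer, the threshold $\rho_{cr}$ is explicit.

\smallskip Two points are not settled here. For $\rho>\rho_{cr}$, we prove that both phases occur, but not that a single critical rate separates them, since we know of no monotonicity in $\gamma$. At $\rho=\rho_{cr}$, we obtain coexistence from $u_0=v_0=P_r$ for some $r$, rather than from every initial state.

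\subsection{Consequences of the main results}
Theorem~\ref{thm:general} locates the threshold for every transient kernel.

\begin{corollary}\label{cor:kernel}
Let $G_2<\infty$ and $p_{cr}\coloneqq\inf\{p>1\colon G_p<\infty\}$. If $\rho<-\cos(\pi/p_{cr})$, then coexistence is possible for all $\gamma$. If $\rho>-\cos(\pi/p_{cr})$, then it is possible for small $\gamma$ and impossible for large $\gamma$.
\end{corollary}

For instance, if $K_p(t)\asymp(1+t)^{-d(p-1)/\alpha}$ with $\alpha<d$, as for walks attracted to an $\alpha$-stable law, then the threshold is $\cos(\pi\alpha/(d+\alpha))$.

\smallskip The second consequence concerns infinite populations. In the nearest-neighbor case, the solution started from $u_0\equiv v_0\equiv1$ converges in law to a stationary state $(u_\infty,v_\infty)$, see \cite{BDE11}.

\begin{corollary}\label{cor:flat}
Consider the nearest-neighbor case with $d\geq3$.
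\begin{enumerate}
\item[(i)] If $\rho\leq\rho_{cr}(d)$, then $\P(u_\infty\not\equiv0,\ v_\infty\not\equiv0)>0$ for every $\gamma>0$.
\item[(ii)] If $\rho>\rho_{cr}(d)$ and $\gamma>2\kappa^2/(1+2/d-\kappa)$, then $(u_\infty,v_\infty)$ is constant in space. Its value is distributed as the exit point from the quadrant of two $\rho$-correlated Brownian motions started from $(1,1)$.
\end{enumerate}
\end{corollary}

\section{Auxiliary results}
Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $d$, $\rho$ and the exponent $p$ under consideration.

\smallskip We identify $(u,v)\in[0,\infty)^2$ with the complex number $z=u\bu+v\bv$, where $\bu=1/\sin\theta$ and $\bv=e^{i\theta}/\sin\theta$, and we put $\be=\bu+\bv$. Under this map, two $\rho$-correlated Brownian motions become a standard planar Brownian motion, and the quadrant becomes the cone
\[
\Cone=\{re^{i\varphi}\colon r\geq0,\ 0\leq\varphi\leq\theta\},\qquad u=r\sin(\theta-\varphi),\quad v=r\sin\varphi.
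\]
We write $z\preceq z'$ if $u\leq u'$ and $v\leq v'$. Define
\[
n(z)=u+v,\qquad q(z)=uv,\qquad D_p(z)=n(z)^{p-2}q(z),\qquad h(z)=r^\kappa\sin(\kappa\varphi),
\]
with $D_p(0)=0$. Note that $n(z)\asymp|z|$ and that $h=\operatorname{Im}z^\kappa$ is harmonic. A solution of \eqref{eq:sbm} is written $z_t(x)$, and we abbreviate $n_t(x)=n(z_t(x))$, $\bar z_t=\sum_xz_t(x)$ and $\bar n_t=n(\bar z_t)$. Positive multiples and translates of solutions are again solutions.

\begin{lemma}\label{lem:h}
We have $h\asymp D_\kappa$, and $h$ is non-decreasing with respect to $\preceq$. If $\kappa\leq2$, then for $z,z'\in\Cone$ and $X=uv'+u'v$,
\begin{align}
h(z+z')-h(z)&\geq c\,n(z+z')^{\kappa-2}X,\label{eq:hlow}\\
h(z+z')-h(z)&\leq C\,n(z)^{\kappa-2}X\qquad\text{if }n(z')\leq n(z).\label{eq:hup}
\end{align}
\end{lemma}
\begin{proof}
We have $\partial_uh=\kappa r^{\kappa-1}\sin((\kappa-1)\varphi)/\sin\theta$. Since $(\kappa-1)\theta=\pi-\theta<\pi$, this is comparable to $n^{\kappa-2}v$. By symmetry, $\partial_vh\asymp n^{\kappa-2}u$. Monotonicity follows, and Euler's identity gives $h\asymp D_\kappa$. Moreover,
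\[
\tfrac{\mathrm d}{\mathrm ds}h(z+sz')\asymp n(z+sz')^{\kappa-2}(X+2su'v').
\]
Integrate over $s\in[0,1]$. For \eqref{eq:hup}, use that $u'v'\leq\min(u',v')\,n(z)\leq X$.
\end{proof}

A \emph{conformal martingale} is a continuous $\Cone$-valued local martingale $Z$, with deterministic $Z_0$, whose real and imaginary parts are orthogonal and have the same bracket $\tau$, called the \emph{clock}. Then $Z_s=\beta_{\tau_s}$ for a planar Brownian motion $\beta$, and $\tau_\infty$ is at most the hitting time $\ex$ of $\partial\Cone$ by $\beta$. In particular, $Z$ converges, and it either vanishes identically or never hits $0$. We write $\bE_\zeta$ for the expectation when $\beta_0=\zeta$. The following bounds are classical, see \cite{S58,B77}.

\begin{lemma}\label{lem:cone}
Let $Z$ be a conformal martingale with $Z_0=u\bu+v\bv$, and let $p\in(1,\kappa)$. Then
\begin{align}
\E\big[\sup\nolimits_s|Z_s|^p\big]+\E\big[\tau_\infty^{p/2}\big]&\leq C|Z_0|^p,\label{eq:conep}\\
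\E\big[\sup\nolimits_s|Z_s-Z_0|^{1/2}\big]&\leq C\min(u,v)^{1/2}.\label{eq:conehalf}
\end{align}
\end{lemma}
\begin{proof}
The harmonic function $\operatorname{Re}(e^{-i\theta/2}z)^p$ is comparable to $|z|^p$ on $\Cone$. Hence $\E[n(Z_\sigma)^p]\leq C|Z_0|^p$ for all stopping times $\sigma$, and \eqref{eq:conep} follows from the Doob and Burkholder--Davis--Gundy (BDG) inequalities. For \eqref{eq:conehalf}, suppose $v\leq u$. The $v$-coordinate of $Z$ is a non-negative local martingale with bracket $\tau$, and its supremum exceeds $\lambda$ with probability at most $v/\lambda$. By BDG, $\E[\tau_\infty^{1/4}]\leq Cv^{1/2}$. A second application of BDG concludes the proof.
\end{proof}

Let $z$ be a finite solution, $f\geq0$ a bounded function and $f_s=P_{T-s}f$. By \eqref{eq:sbm},
\begin{equation}\label{eq:Z}
Z_s=\langle z_s,f_s\rangle,\ s\in[0,T],\quad\text{is a conformal martingale with}\quad\mathrm d\tau_s=\gamma\sum_yf_s(y)^2q(z_s(y))\dd s.
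\end{equation}
The next lemma contains an infinitesimal form of the subadditivity of $x\mapsto x^{p/2}$.

\begin{lemma}\label{lem:collision}
In the setting of \eqref{eq:Z}, $h(Z_s)$ is a martingale. Moreover, for $p\in(1,2]$, $F\in\{n^p,D_p\}$ and every stopping time $\sigma\leq T$,
\begin{equation}\label{eq:collision}
\big|\E[F(Z_\sigma)]-F(Z_0)\big|\leq C\gamma\,\E\int_0^\sigma\sum_yf_s(y)^pD_p(z_s(y))\dd s.
\end{equation}
\end{lemma}
\begin{proof}
The bracket of $\bar n$ grows at rate at most $\gamma\bar n_t^2$, so $\sup_{t\leq T}\bar n_t$ has moments of all orders. The stochastic integrals in It\^o's formula for $h(Z)$ and $F(Z)$ are therefore true martingales. The first claim follows since $h$ is harmonic. For the second, $|\Delta F|\leq Cn^{p-2}$ by homogeneity, and $n(Z_s)\geq f_s(y)n_s(y)$ for every $y$. As $p\leq2$, this gives
\[
n(Z_s)^{p-2}f_s(y)^2q(z_s(y))\leq f_s(y)^pD_p(z_s(y)).\qedhere
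\]
\end{proof}

We often use Young's inequality in the form $\sum_x(P_tf(x))^p\leq\|f\|_1^pK_p(t)$. When $G_p=\infty$, it becomes an equality after averaging in time.

\begin{lemma}\label{lem:average}
Let $p\in(1,2]$ with $G_p=\infty$. Let $F$ be homogeneous of degree $p$ on $\Cone$ with $|\nabla F(z)|\leq C|z|^{p-1}$. For every summable $z_0\colon\Z^d\to\Cone$,
\[
\lim_{T\to\infty}\frac1{G_p(T)}\int_0^T\sum_xF(P_tz_0(x))\dd t=F(\bar z_0).
\]
\end{lemma}
\begin{proof}
If $a(y)>0$, the number of jumps equal to $y$ before time $s$ is Poisson and independent of the other jumps. It follows that
\begin{equation}\label{eq:TV}
\lim_{s\to\infty}\|P_s(\cdot-y)-P_s\|_1=0,
\end{equation}
first for such $y$ and then for all $y\in\Z^d$. Hence $\eps_s\coloneqq\|P_sz_0-\bar z_0P_s\|_1\to0$. For $t\geq s$, Young's inequality gives $\|P_tz_0-\bar z_0P_t\|_p\leq\eps_s\|P_{t-s}\|_p$ and $\|P_t\|_p\leq\|P_{t-s}\|_p$. By H\"older's inequality,
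\[
\Big|\sum_xF(P_tz_0(x))-F(\bar z_0)K_p(t)\Big|\leq C\bar n_0^{p-1}\eps_sK_p(t-s).
\]
Integrate over $t\in[s,T]$, divide by $G_p(T)$, and let first $T$ and then $s$ tend to infinity.
\end{proof}

The remaining tools are only needed at $\rho_{cr}$ and for Corollary~\ref{cor:flat}. For $z,z'\in\Cone$, let
\[
z\diamond z'\coloneqq-\sqrt{1-\rho}\,(u+v)(u'+v')+i\sqrt{1+\rho}\,(u-v)(u'-v').
\]
This form is symmetric and bilinear, $|e^{z\diamond z'}|\leq1$, and $z\diamond\be=-b\,n(z)$ with $b\coloneqq2\sqrt{1-\rho}$. A direct computation gives
\begin{equation}\label{eq:laplace}
\tfrac12\Delta_ze^{z\diamond z'}=4(1-\rho^2)q(z')e^{z\diamond z'}.
\end{equation}
In particular, $e^{\zeta\diamond Z_s}$ is a bounded martingale if $\zeta\in\partial\Cone$ and $Z$ is a conformal martingale.

\begin{thmx}[\cite{M98,EF04,BDE11}]\label{thmx:B}
In the nearest-neighbor case, \eqref{eq:sbm} has a solution of subexponential growth for every bounded initial state. It is unique in law and Markov. If $z$ is such a solution and $w$ is a finite solution whose initial state decays faster than any exponential, then
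\begin{equation}\label{eq:duality}
\E\exp\Big(\sum_xz_t(x)\diamond w_0(x)\Big)=\E\exp\Big(\sum_xz_0(x)\diamond w_t(x)\Big).
\end{equation}
The transforms on the left, with $w_0$ finitely supported, determine the law of a random configuration.
\end{thmx}

\begin{lemma}\label{lem:Phi}
Let $H(\zeta)\coloneqq\bE_\zeta[e^{-bn(\beta_\ex)}]$ and $\Phi\coloneqq H-e^{-bn}$.
\begin{enumerate}
\item[(i)] If $Z$ is a conformal martingale with $Z_0=\be$ and $Z_\infty\in\partial\Cone$ almost surely, then $\E[e^{\zeta\diamond Z_\infty}]=H(\zeta)$ for all $\zeta\in\Cone$. In particular, $H(\zeta)=\bE_\be[e^{\zeta\diamond\beta_\ex}]$.
\item[(ii)] $\Phi$ is bounded and continuous, vanishes on $\partial\Cone$, and satisfies $\Phi\geq c\,q\,e^{-2bn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ start from $\zeta$ and be independent of $Z$. Optional stopping, first for $\beta$ and then for $Z$, gives $\E[e^{\zeta\diamond Z_\infty}]=\E[e^{\beta_\ex\diamond Z_\infty}]=\E[e^{\beta_\ex\diamond\be}]$. This proves (i) and the continuity of $H$. By \eqref{eq:laplace},
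\[
\Phi(\zeta)=4(1-\rho^2)\,\bE_\zeta\int_0^\ex e^{-bn(\beta_s)}\dd s.
\]
The bounded function $F=qe^{-2bn}$ vanishes on $\partial\Cone$ and satisfies $|\Delta F|\leq Ce^{-bn}$. Hence $F(\zeta)=-\frac12\bE_\zeta\int_0^\ex\Delta F(\beta_s)\dd s\leq C\Phi(\zeta)$.
\end{proof}

\section{The decomposition of the clock}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $\tau$ be the clock of $\bar z$. For $k\geq1$ and $y\in\Z^d$, let $\tau^{k,y}$ be the total clock of $(P_{k-s}z_s(y))_{s\leq k}$. Since $P_s(0)\geq e^{-1}$ for $s\leq1$, we get from \eqref{eq:Z} that
\[
\tau_\infty=\sum_{k,y}\gamma\int_{k-1}^kq(z_s(y))\dd s\leq e^2\sum_{k,y}\tau^{k,y}.
\]
By subadditivity of $x\mapsto x^{p/2}$ and \eqref{eq:conep},
\[
\E\big[\tau_\infty^{p/2}\big]\leq C\sum_{k,y}|P_kz_0(y)|^p\leq C\sum_{k\geq1}K_p(r+k)\leq C\int_r^\infty K_p(t)\dd t.
\]
Thus $\tau_\infty\to0$ in probability as $r\to\infty$, uniformly in $\gamma$. Outside of $\Co$ we have $\tau_\infty=\ex$, where $\ex>0$ is the exit time of a Brownian motion started from $\be$. The claim follows.
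\end{proof}

To reach the exponent $p=\kappa$, we replace \eqref{eq:conep} by the martingale property of $h$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By Lemmas~\ref{lem:h} and~\ref{lem:collision},
\[
\sum_y\E[D_\kappa(z_s(y))]\leq C\sum_y\E[h(z_s(y))]=C\sum_yh(P_sz_0(y))\leq C\bar n_0^\kappa K_\kappa(s).
\]
Applying \eqref{eq:collision} with $f\equiv1$ and $F=n^\kappa$ gives $\sup_t\E[\bar n_t^\kappa]\leq\bar n_0^\kappa(1+C\gamma G_\kappa)$. By Doob's inequality, the martingale $h(\bar z_t)\leq C\bar n_t^\kappa$ is uniformly integrable. Hence $\E[h(\bar z_\infty)]=h(\bar z_0)>0$, and $\Co=\{h(\bar z_\infty)>0\}$ has positive probability.
\end{proof}

\section{Proof of extinction}
For a finite solution and $p\in(1,2]$, consider the collision functional
\[
S_t\coloneqq\int_0^t\sum_yD_p(z_s(y))\dd s.
\]

\begin{lemma}\label{lem:infinite}
If $G_p=\infty$, then $S_\infty=\infty$ almost surely on $\Co$.
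\end{lemma}
\begin{proof}
We first show that, for every stopping time $\sigma$,
\begin{equation}\label{eq:lower}
D_p(\bar z_0)\leq\E\big[\bar n_\sigma^p\1_{\sigma<\infty}\big]+C\gamma\,\E[S_\sigma].
\end{equation}
We may assume that $\E[S_\sigma]<\infty$. Apply \eqref{eq:collision} to $Z_s=P_{t-s}z_s(x)$, with $F=D_p$ and the stopping time $t\wedge\sigma$:
\begin{align*}
D_p(P_tz_0(x))&\leq\E\big[D_p(z_t(x))\1_{t<\sigma}\big]+\E\big[D_p(P_{t-\sigma}z_\sigma(x))\1_{\sigma\leq t}\big]\\
&\quad+C\gamma\,\E\int_0^{t\wedge\sigma}\sum_yP_{t-s}(x-y)^pD_p(z_s(y))\dd s.
\end{align*}
Sum over $x$ and integrate over $t\in[0,T]$. Using $D_p\leq n^p$ and Young's inequality, the three terms on the right contribute at most
\[
\E[S_\sigma],\qquad G_p(T)\,\E\big[\bar n_\sigma^p\1_{\sigma<\infty}\big]\qquad\text{and}\qquad C\gamma\,G_p(T)\,\E[S_\sigma].
\]
Dividing by $G_p(T)$ and applying Lemma~\ref{lem:average} gives \eqref{eq:lower}.

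\smallskip The same proof works from time $k$ onward, conditionally on $\F_k$. With
\[
\sigma_k\coloneqq\inf\{t\geq k\colon\bar n_t\geq2\bar n_k\text{ or }S_t-S_k\geq1\},
\]
we obtain
\begin{equation}\label{eq:cond}
D_p(\bar z_k)\leq(2\bar n_k)^p\,\P(\sigma_k<\infty\,|\,\F_k)+C\gamma\,\E\big[(S_\infty-S_k)\wedge1\,\big|\,\F_k\big].
\end{equation}
On $\Co\cap\{S_\infty<\infty\}$, both $\1_{\sigma_k<\infty}$ and $(S_\infty-S_k)\wedge1$ tend to zero. For uniformly bounded $\F_\infty$-measurable variables $X_k$, we have $\limsup_k\E[X_k|\F_k]\leq\limsup_kX_k$ almost surely, by martingale convergence applied to $\sup_{j\geq m}X_j$. Hence the right-hand side of \eqref{eq:cond} tends to zero almost surely on this event, while the left-hand side tends to $D_p(\bar z_\infty)>0$. The event is therefore null.
\end{proof}

\begin{lemma}\label{lem:finite}
If $p\in(\kappa,2]$ and $\gamma>2\kappa^2/(p-\kappa)$, then $S_\infty<\infty$ almost surely.
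\end{lemma}
\begin{proof}
Let $g=h^{p/\kappa}$. Since $h$ is harmonic and $|\nabla h|=\kappa r^{\kappa-1}$, in the interior of $\Cone$ we have
\[
Q\coloneqq q\,\Delta g=p(p-\kappa)\,r^p(\sin\kappa\varphi)^{p/\kappa-2}\sin\varphi\,\sin(\theta-\varphi).
\]
Set $Q=0$ on $\partial\Cone$. Concavity of the sine on $[0,\pi]$ gives $\sin\kappa\varphi\leq\kappa\min\{\sin\varphi,\sin(\theta-\varphi)\}$. Using also $p/\kappa<2$, we get
\begin{equation}\label{eq:Q}
Q\geq\frac{p(p-\kappa)}{\kappa^2}\,g\qquad\text{and}\qquad Q\geq cD_p.
\end{equation}
Let $\sigma=t\wedge\inf\{s\colon\bar n_s\geq R\}$ with $R>\bar n_0$. We apply It\^o's formula to $g(z_s(x)+\eps\be)$, whose argument stays away from $\partial\Cone$. The drift of $z_s(x)$ is
\[
Az_s(x)=-(z_s(x)+\eps\be)+\zeta_s\qquad\text{with }\zeta_s\in\Cone.
\]
As $g$ is non-decreasing and homogeneous of degree $p$, this drift contributes at least $-p\,g(z_s(x)+\eps\be)$. Taking expectations, letting $\eps\downarrow0$ and using Fatou's lemma for the second-order term, we find
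\[
\E[g(z_\sigma(x))]+p\,\E\int_0^\sigma g(z_s(x))\dd s\geq\frac\gamma2\,\E\int_0^\sigma Q(z_s(x))\dd s.
\]
The left-hand side is finite. By \eqref{eq:Q},
\[
c\Big(\frac\gamma2-\frac{\kappa^2}{p-\kappa}\Big)\E\int_0^\sigma D_p(z_s(x))\dd s\leq\E[g(z_\sigma(x))].
\]
Now sum over $x$ and use $\sum_xg(z_\sigma(x))\leq CR^p$. Letting $t\to\infty$ shows that $S_\infty<\infty$ almost surely on $\{\sup_s\bar n_s<R\}$. Since $\sup_s\bar n_s$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and (iii)]
Part (ii) follows from Lemmas~\ref{lem:infinite} and~\ref{lem:finite}. For part (iii), take $p=2$ in Lemma~\ref{lem:infinite}. Then $\gamma S_\infty$ is the total clock of $\bar z$, which is almost surely finite.
\end{proof}

\section{Proof of coexistence at the critical correlation}
In this section we consider the nearest-neighbor case with $d\geq3$ and $\kappa=1+2/d\in(1,2)$. Note that $G_\kappa=\infty$. A \emph{configuration} is a summable map $z\colon\Z^d\to\Cone$, and we also write $n$ for the function $y\mapsto n(z(y))$.

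\subsection{Spread configurations}
For $k\geq1$ and $\ell=2^k$, define three probability kernels on $\Z^d$ by
\[
\phi_k(y)\propto\prod_{i=1}^d\frac1{\cosh(y_i/\ell)},\qquad\chi_k^\pm(y)\propto\chi_k\big(y\mp(3\ell,0,\dots,0)\big),\qquad\chi_k(y)=\1_{|y|_\infty\leq\ell}\prod_{i=1}^d\cos\frac{\pi y_i}{2\ell},
\]
and let $\Psi_k=\{\phi_k,\chi_k^+,\chi_k^-\}$. The following estimates are proved in the appendix.

\begin{lemma}\label{lem:kernel}
There is $\Lambda=\Lambda(d)$ such that the following hold.
\begin{enumerate}
\item[(i)] $\phi_k(y)\asymp2^{-kd}e^{-|y|_1/2^k}$, $\ |A\phi_k|\leq\Lambda4^{-k}\phi_k$ and $A\chi_k^\pm\geq-\Lambda4^{-k}\chi_k^\pm$.
\item[(ii)] $\chi_k^\pm\leq CP_{4^k}$, and $P_r\leq C\phi_k$ for $r\in[4^{k-1},4^k]$. For $k<K$, $P_{4^K-4^k}\chi_k^\pm\geq c\chi_K^+$.
\item[(iii)] If $k<j$, $\psi\in\Psi_k$ and $r\in[4^{j-1},4^j]$, then $|P_{r-4^k}\psi-P_r|\leq C2^{k-j}\phi_j$.
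\end{enumerate}
\end{lemma}

We call a configuration \emph{$(k,\eta)$-spread} if
\[
\min\{\langle n,\chi_k^+\rangle,\langle n,\chi_k^-\rangle\}\geq\eta\langle n,\phi_k\rangle>0.
\]
The collisions that we count at scale $k$ are measured by
\[
\Gamma_k^\eta(z)\coloneqq\1_{z\text{ is $(k,\eta)$-spread}}\ \langle n,\phi_k\rangle^{\kappa-2}\sum_y\phi_k(y)^2q(z(y)),
\]
which is homogeneous of degree $\kappa$. Without the indicator, the sum in the next lemma would be infinite already for a configuration supported on one site.

\begin{lemma}\label{lem:budget}
For every $\eta\in(0,1]$ and every configuration $z$,
\[
\sum_{k\geq1}4^k\sum_x\Gamma_k^\eta(z(x+\cdot))\leq C\eta^{-1}\sum_yh(z(y)).
\]
\end{lemma}
\begin{proof}
Let $N_k(x)=\sum_w\phi_k(w-x)n(w)$, and let $E_k$ be the set of $x$ for which $z(x+\cdot)$ is $(k,\eta)$-spread. As $h\asymp n^{\kappa-2}q$, it suffices to show that, for each $y$ with $n(y)>0$,
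\begin{equation}\label{eq:budget}
\sum_k4^k\sum_{x\in E_k}\phi_k(y-x)^2N_k(x)^{\kappa-2}\leq C\eta^{-1}n(y)^{\kappa-2}.
\end{equation}
Let $m_k=\sum_{|w-y|_\infty\leq2^k}n(w)$. Given $k$ and $x\in E_k$, let $i\geq2$ be minimal with $|x-y|_\infty+4\cdot2^k\leq2^{k+i}$. Put $\xi=2^{kd}\phi_k(y-x)$, so that $\xi\leq Ce^{-c2^i}$. By Lemma~\ref{lem:kernel}(i),
\begin{equation}\label{eq:Nlow}
N_k(x)\geq c\,2^{-kd}\xi\,m_k.
\end{equation}
The supports of $\chi_k^\pm(\cdot-x)$ lie in the cube of radius $2^{k+i}$ around $y$. They are at distance at least $4\cdot2^k$ from each other, so one of them avoids the cube of radius $2^k$ around $y$. Since $x\in E_k$, this gives
\[
\eta N_k(x)\leq C2^{-kd}(m_{k+i}-m_k).
\]
Together with \eqref{eq:Nlow}, we get $m_{k+i}\geq(1+c\eta\xi)m_k$. Because $\kappa<2$ and $\xi$ is bounded, it follows that
\[
m_k^{\kappa-2}\leq C(\eta\xi)^{-1}\big(m_k^{\kappa-2}-m_{k+i}^{\kappa-2}\big).
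\]
Using \eqref{eq:Nlow} once more,
\[
\phi_k(y-x)^2N_k(x)^{\kappa-2}\leq C\eta^{-1}2^{-kd\kappa}\xi^{\kappa-1}\big(m_k^{\kappa-2}-m_{k+i}^{\kappa-2}\big).
\]
At most $C2^{(k+i)d}$ sites $x$ correspond to a given $i$, and $4^k2^{kd}2^{-kd\kappa}=1$. The left-hand side of \eqref{eq:budget} is thus at most
\[
C\eta^{-1}\sum_{i\geq2}2^{id}e^{-c2^i}\sum_{k\geq1}\big(m_k^{\kappa-2}-m_{k+i}^{\kappa-2}\big).
\]
The inner sum telescopes and is at most $i\,n(y)^{\kappa-2}$.
\end{proof}

\subsection{Averaging over space and time}
Let $z^\circ$ be the solution started from $\be$ at the origin and $0$ elsewhere. For a non-negative function $X$ of a configuration, set
\[
\Av_T[X]\coloneqq\frac1{G_\kappa(T)}\int_0^T\sum_x\E\big[X(z^\circ_t(x+\cdot))\big]\dd t.
\]
By Lemmas~\ref{lem:collision} and~\ref{lem:average}, for every summable $f\geq0$,
\begin{equation}\label{eq:Ah}
\lim_{T\to\infty}\Av_T\big[h(\langle z,f\rangle)\big]=h(\be)\|f\|_1^\kappa.
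\end{equation}
This identity alone shows that spread configurations carry a positive weight on every scale.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item[(i)] For $f,g\geq0$ with $\|f\|_1\leq2$ and $\|g\|_1\leq1$,
\[
\limsup_{T\to\infty}\Av_T\big[h(\langle z,f\rangle)\1_{\langle z,g\rangle\not\preceq\langle z,f\rangle}\big]\leq C\|g\|_1.
\]
\item[(ii)] There are $\eta_0,c_0>0$ such that, for all $K\geq1$,
\[
\liminf_{T\to\infty}\Av_T\big[h(\langle z,P_{4^K}\rangle)\1_{z\text{ is $(K,\eta_0)$-spread}}\big]\geq c_0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part (i)}: Let $Y=\langle z,f\rangle=u\bu+v\bv$ and $Y'=\langle z,g\rangle$. If the $u$-coordinate of $Y'$ exceeds $u$, then Lemma~\ref{lem:h} gives
\[
h(Y+Y')-h(Y)\geq h(Y+u\bu)-h(Y)\geq c\,h(Y).
\]
The other coordinate is treated in the same way. The difference on the left is always non-negative, and by \eqref{eq:Ah} its average converges to a limit which is at most $C\|g\|_1$.

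\smallskip\textbf{Part (ii)}: Let $Y^\pm=\langle z,\chi_K^\pm\rangle=u^\pm\bu+v^\pm\bv$, $Y=Y^++Y^-$ and $X=u^+v^-+u^-v^+$. Fix $\delta\in(0,1)$. If $n(Y^-)\leq\delta n(Y^+)$, then \eqref{eq:hup} and \eqref{eq:hlow} give
\[
h(Y)-h(Y^+)\leq Cn(Y^+)^{\kappa-2}X\leq C\delta^{1-\kappa}\big(h(Y^-+\delta Y^+)-h(Y^-)\big).
\]
The same holds with the signs exchanged. Let $E$ be the set of configurations with $\min_\pm n(Y^\pm)>\delta\max_\pm n(Y^\pm)$. For all configurations, we then have
\[
h(Y)\leq h(Y^+)+h(Y^-)+h(Y)\1_E+C\delta^{1-\kappa}\sum_\pm\big(h(Y^\mp+\delta Y^\pm)-h(Y^\mp)\big).
\]
Averaging and applying \eqref{eq:Ah} yields
\[
\liminf_{T\to\infty}\Av_T[h(Y)\1_E]\geq(2^\kappa-2)h(\be)-C\delta^{2-\kappa}.
\]
Since $1<\kappa<2$, the right-hand side is positive for a small $\delta$ that does not depend on $K$. By part (i) with $g=\phi_K/L$ and $L$ large, at least half of this lower bound remains if we also require $\langle z,\phi_K\rangle\preceq LY$. The remaining configurations are $(K,\delta/2L)$-spread. Finally, $h(Y)\leq Ch(\langle z,P_{4^K}\rangle)$ by Lemma~\ref{lem:kernel}(ii).
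\end{proof}

\subsection{Extinction forces spread collisions}
Given integers $K>k_0\geq1$, we write
\[
r=4^{k_0},\qquad R=4^K,\qquad s_j=R-4^j,\qquad t=R-r.
\]
For a finite solution $z$, we consider the conformal martingale $Z_s=\langle z_s,P_{R-s}\rangle$, $s\in[0,t]$, and measure its fluctuations by
\[
\mathcal V\coloneqq\E\big[e^{-bn(Z_t)}\big]-e^{-bn(Z_0)}.
\]
The next two lemmas bound $\mathcal V$ from below and from above.

\begin{lemma}\label{lem:fluct}
There are $\eps,c_1>0$, depending only on $d$, with the following property. Fix $k_0$ and assume that $\P(\Co)=0$ for the solution started from $\be P_r$. Then there are functions $g_K\geq0$ with $\lim_{K\to\infty}\|g_K\|_1=0$ such that, for all large $K$,
\[
n(Z_0)=1\ \text{ and }\ \langle z_0,g_K\rangle\preceq\eps Z_0\qquad\implies\qquad\mathcal V\geq c_1h(Z_0).
\]
\end{lemma}
\begin{proof}
Let $w$ be the solution started from $\be P_r$, so that $\bar w_0=\be$ and $\bar w_\infty\in\partial\Cone$ almost surely. Fix $p\in(1,\kappa)$, and let $\eps\in(0,1)$ be chosen below. By \eqref{eq:conep}, there is $t_0$ with $\E|\bar w_{t_0}-\bar w_\infty|\leq\eps$. For $K$ so large that $t>t_0$, define
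\[
g_K(y)\coloneqq\sum_xP_{r+t_0}(x)\,\big|P_{t-t_0}(y-x)-P_R(y)\big|.
\]
Since $P_R=P_{r+t_0}*P_{t-t_0}$, it follows from \eqref{eq:TV} that $\|g_K\|_1\to0$.

\smallskip Let $f\geq0$ be bounded with $\langle f,P_R\rangle=1$ and $\langle f,g_K\rangle\leq\eps$. The conformal martingale $W_s=\langle w_s,P_{t-s}f\rangle$ starts from $\be$. We claim that, for some $\vartheta=\vartheta(p)>0$,
\begin{equation}\label{eq:W}
\E|W_t-\bar w_\infty|\leq C\eps^\vartheta.
\end{equation}
Indeed, $\E|w_{t_0}(x)|\leq CP_{r+t_0}(x)$ and $P_{t-t_0}f(x)-1=\langle f,P_{t-t_0}(\cdot-x)-P_R\rangle$. This gives $\E|W_{t_0}-\bar w_{t_0}|\leq C\eps$, and hence $\E|W_{t_0}-\bar w_\infty|\leq C\eps$. As $\bar w_\infty\in\partial\Cone$, the smaller coordinate of $W_{t_0}$ is at most $C|W_{t_0}-\bar w_\infty|$. Applying \eqref{eq:conehalf} conditionally at time $t_0$, we get
\[
\E|W_t-\bar w_\infty|^{1/2}\leq C\eps^{1/2}.
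\]
Both $W_t$ and $\bar w_\infty$ are bounded in $L^p$ by \eqref{eq:conep}, so \eqref{eq:W} follows by interpolation.

\smallskip Write $Z_0=U\bu+V\bv$. By symmetry we may assume $0<V\leq U$, since $\mathcal V\geq0$ by Jensen's inequality and there is nothing to prove if $h(Z_0)=0$. Then $U\geq1/2$. Let $W^1$ and $W^2$ be the martingales above for $f=u_0/U$ and $f=v_0/V$, and set
\[
F_1=e^{U\bu\diamond W^1_t},\qquad F_2=e^{V\bv\diamond W^2_t},\qquad\widetilde F_1=e^{U\bu\diamond\bar w_\infty},\qquad\widetilde F_2=e^{V\bv\diamond\bar w_\infty}.
\]
Self-duality \eqref{eq:duality} and Lemma~\ref{lem:Phi}(i) give
\[
\E\big[e^{-bn(Z_t)}\big]=\E[F_1F_2]\qquad\text{and}\qquad H(Z_0)=\E[\widetilde F_1\widetilde F_2].
\]
Since $\bu,\bv\in\partial\Cone$, optional stopping shows that $\E[F_i]=\E[\widetilde F_i]$. Therefore
\[
\mathcal V-\Phi(Z_0)=\E\big[(F_1-\widetilde F_1)(F_2-1)\big]+\E\big[(\widetilde F_1-1)(F_2-\widetilde F_2)\big].
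\]
All four variables are bounded by $1$ in modulus, and
\[
|F_1-\widetilde F_1|\leq C|W_t^1-\bar w_\infty|,\qquad|F_2-\widetilde F_2|\leq CV|W_t^2-\bar w_\infty|,\qquad|F_2-1|\leq CV|W^2_t|.
\]
By H\"older's inequality, \eqref{eq:conep} and \eqref{eq:W}, we obtain $|\mathcal V-\Phi(Z_0)|\leq CV\eps^{\vartheta(1-1/p)}$. On the other hand, $\Phi(Z_0)\geq cV$ by Lemma~\ref{lem:Phi}(ii), and $h(Z_0)\leq CV$. The claim follows for $\eps$ small enough.
\end{proof}

\begin{lemma}\label{lem:cost}
There are $\eta_1\in(0,1]$ and $C_1$, depending only on $d$, such that the following holds for all $K>k_0\geq1$. If $z_0$ is $(K,\eta_0)$-spread and $n(Z_0)=1$, then
\[
\mathcal V\leq C_1\gamma\sum_{j=k_0+1}^K\E\int_{s_j}^{s_{j-1}}\Gamma_j^{\eta_1}(z_s)\dd s.
\]
\end{lemma}
\begin{proof}
For $k_0<k\leq K$ and $\psi\in\Psi_k$, define
\[
\psi_s\coloneqq\begin{cases}P_{s_k-s}\psi&\text{if }s\in[0,s_k],\\e^{\pm\Lambda4^{-k}(s-s_k)}\psi&\text{if }s\in[s_k,s_{k-1}],\end{cases}
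\]
with the plus sign for $\psi\in\{\chi_k^+,\chi_k^-\}$ and the minus sign for $\psi=\phi_k$. By Lemma~\ref{lem:kernel}(i), $(\partial_s+A)\psi_s$ is non-negative in the first case and non-positive in the second. Hence, for $s\leq s_{k-1}$,
\begin{equation}\label{eq:onesided}
\langle n_s,\psi_s\rangle-\langle n_0,\psi_0\rangle\ \begin{cases}\geq M^\psi_s&\text{if }\psi=\chi_k^\pm,\\\leq M^\psi_s&\text{if }\psi=\phi_k,\end{cases}
\end{equation}
where
\[
M^\psi_s=\sum_y\int_0^s\psi_{s'}(y)\sqrt{\gamma q(z_{s'}(y))}\dd(B+B')_{s'}(y).
\]
The assumptions on $z_0$ and Lemma~\ref{lem:kernel}(ii) give $\langle n_0,\chi_K^\pm\rangle\asymp\langle n_0,\phi_K\rangle\asymp1$. By Lemma~\ref{lem:kernel}(ii) and (iii), there are thus $c_2,C_2>0$ such that, for every $k$,
\begin{equation}\label{eq:initial}
\langle n_0,\psi_0\rangle\geq c_2\quad\text{if }\psi=\chi_k^\pm,\qquad\langle n_0,\psi_0\rangle\leq C_2\quad\text{if }\psi=\phi_k.
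\end{equation}

Let $M_s=n(Z_s)-1$, which is the same stochastic integral with $P_{R-s'}$ in place of $\psi_{s'}$. Let $N^\psi_s=(M^\psi-M)_{s\wedge s_{k-1}}$ for $\psi\in\Psi_k$. For $s\in[s_j,s_{j-1}]$ and $k\leq j$, Lemma~\ref{lem:kernel} gives
\[
P_{R-s}\leq C\phi_j\qquad\text{and}\qquad|\psi_s-P_{R-s}|\leq C2^{k-j}\phi_j.
\]
Since $\sum_{k\leq j}4^{k-j}\leq2$, the sum of the brackets of $M$ and of all the $N^\psi$ is at most $C\tau'$, where
\[
\mathrm d\tau'_s\coloneqq\gamma\sum_y\phi_j(y)^2q(z_s(y))\dd s\qquad\text{for }s\in[s_j,s_{j-1}].
\]
Let $\sigma$ be the first time at which $|M|$ or one of the $|N^\psi|$ reaches $c_2/4$, or $\sigma=t$ if this does not happen before $t$. Then
\[
\P(\sigma<t)\leq C\,\E\Big[M_\sigma^2+\sum_\psi(N^\psi_\sigma)^2\Big]\leq C\,\E[\tau'_\sigma].
\]
By It\^o's formula, $\E[e^{-bn(Z_\sigma)}]-e^{-bn(Z_0)}\leq C\,\E[\tau'_\sigma]$. Moreover, $e^{-bn(Z_t)}-e^{-bn(Z_\sigma)}\leq\1_{\sigma<t}$. Altogether, $\mathcal V\leq C\,\E[\tau'_\sigma]$.

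\smallskip Finally, let $s\in[s_j,s_{j-1}]$ with $s\leq\sigma$. Then $|M^\psi_s|\leq c_2/2$ for $\psi\in\Psi_j$, so \eqref{eq:onesided} and \eqref{eq:initial} give
\[
\langle n_s,\chi_j^\pm\rangle\geq e^{-\Lambda}c_2/2,\qquad\langle n_s,\phi_j\rangle\leq e^\Lambda(C_2+c_2/2).
\]
Hence $z_s$ is $(j,\eta_1)$-spread for a suitable $\eta_1$, and $\langle n_s,\phi_j\rangle^{\kappa-2}\geq c$. This shows that $\mathrm d\tau'_s\leq C\gamma\,\Gamma_j^{\eta_1}(z_s)\dd s$ up to time $\sigma$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $\P(\Co)=0$ for the initial states $\be P_{4^{k_0}}$, for all $k_0\geq1$. Fix $k_0$. For $K$ large, let $\mathcal G$ be the set of $(K,\eta_0)$-spread configurations with $\langle z,g_K\rangle\preceq\eps\langle z,P_R\rangle$. By Lemma~\ref{lem:weight}(ii), and by Lemma~\ref{lem:weight}(i) with $f=P_R$ and $g=g_K/\eps$, we can choose $K=K(k_0)$ such that
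\begin{equation}\label{eq:good}
\liminf_{T\to\infty}\Av_T\big[h(\langle z,P_R\rangle)\1_{\mathcal G}\big]\geq c_0/2.
\end{equation}
For every finite solution with $z_0\in\mathcal G$, Lemmas~\ref{lem:fluct} and~\ref{lem:cost} give
\[
c_1h(\langle z_0,P_R\rangle)\leq C_1\gamma\sum_{j=k_0+1}^K\E\int_{s_j}^{s_{j-1}}\Gamma_j^{\eta_1}(z_s)\dd s.
\]
We have dropped the normalization $n(Z_0)=1$, because $\mathcal G$ is invariant under scaling and both sides are homogeneous of degree $\kappa$. Apply this bound to the space-time shifts of $z^\circ$, using the Markov property. Since $s_{j-1}-s_j\leq4^j$, we obtain
\[
c_1\Av_T\big[h(\langle z,P_R\rangle)\1_{\mathcal G}\big]\leq C_1\gamma\,\frac{G_\kappa(T+R)}{G_\kappa(T)}\sum_{j=k_0+1}^K4^j\Av_{T+R}\big[\Gamma_j^{\eta_1}\big].
\]
The ratio tends to $1$ as $T\to\infty$. By \eqref{eq:good},
\[
\liminf_{T\to\infty}\sum_{j=k_0+1}^{K(k_0)}4^j\Av_T\big[\Gamma_j^{\eta_1}\big]\geq\frac{c_0c_1}{2C_1\gamma}.
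\]
The right-hand side does not depend on $k_0$. Adding this bound over arbitrarily many disjoint ranges $(k_0,K(k_0)]$ shows that
\[
\lim_{T\to\infty}\sum_{j\geq1}4^j\Av_T\big[\Gamma_j^{\eta_1}\big]=\infty.
\]
By Lemma~\ref{lem:budget}, however, this sum is at most $C\eta_1^{-1}\Av_T[h(z(0))]$, which stays bounded by \eqref{eq:Ah}. This is a contradiction.
\end{proof}

\section{Proofs for the remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
For $\rho<0$, part (i) is contained in Theorem~\ref{thmx:A}(ii). For $\rho\in[0,\rho_{cr})$, we have $\kappa>1+2/d$, so it follows from \eqref{eq:Gp} and Theorem~\ref{thm:general}(i). Part (iii) follows from Theorem~\ref{thmx:A}(ii) and from Theorem~\ref{thm:general}(ii) with $p=1+2/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
The function $p\mapsto G_p$ is non-increasing, and $\rho<-\cos(\pi/p_{cr})$ is equivalent to $\kappa>p_{cr}$. In that case, apply Theorem~\ref{thmx:A}(ii) if $\rho<0$ and Theorem~\ref{thm:general}(i) if $\rho\geq0$. If $\kappa<p_{cr}$, apply Theorem~\ref{thmx:A}(ii) for small $\gamma$, and Theorem~\ref{thm:general}(ii) with $p\in(\kappa,p_{cr})$ for large $\gamma$.
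\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $z$ start from $z_0\equiv\be$. By Lemma~\ref{lem:Phi}(i), $H(Z_s)$ is a bounded martingale for every conformal martingale $Z$.

\smallskip\textbf{Part (i)}: By the above, there is a probability $f$, equal to $\delta_0$ or to some $P_r$, such that the solution $w$ started from $\be f$ satisfies $\P(\Co)>0$. A solution started from $\zeta f$ with $\zeta\in\partial\Cone$ is the heat flow, so \eqref{eq:duality} gives $\E[e^{\langle z_t,f\rangle\diamond\zeta}]=e^{\be\diamond\zeta}$. Averaging $\zeta$ over the exit law from $\be$, we get
\[
\E[H(\langle z_t,f\rangle)]=H(\be)=\E[H(\bar w_t)].
\]
Also $\E[e^{-bn(\langle z_t,f\rangle)}]=\E[e^{-bn(\bar w_t)}]$ by \eqref{eq:duality}. Subtracting gives $\E[\Phi(\langle z_t,f\rangle)]=\E[\Phi(\bar w_t)]$. Since $\E[n_t(x)]=2$, the variables $\langle z_t,f\rangle$ converge in law to $\langle z_\infty,f\rangle$. Hence
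\[
\E[\Phi(\langle z_\infty,f\rangle)]=\E[\Phi(\bar w_\infty)]>0.
\]
As $\Phi$ vanishes on $\partial\Cone$, the claim follows.

\smallskip\textbf{Part (ii)}: Let $w_0$ be finitely supported. By Theorem~\ref{thm:main}(iii), $\bar w_\infty\in\partial\Cone$ almost surely. Thus
\[
\E\exp\Big(\sum_xz_\infty(x)\diamond w_0(x)\Big)=\E\big[e^{-bn(\bar w_\infty)}\big]=\E[H(\bar w_\infty)]=H(\bar w_0)=\bE_\be\big[e^{\beta_\ex\diamond\bar w_0}\big].
\]
The right-hand side is the transform of the constant configuration $\beta_\ex$, and we conclude by Theorem~\ref{thmx:B}.
\end{proof}

\section*{Appendix: Heat kernel estimates}
For the nearest-neighbor walk, $t\geq1$ and neighboring sites $y,y'$, we have
\begin{equation}\label{eq:hk}
P_t(y)+\sqrt t\,|P_t(y')-P_t(y)|\leq Ct^{-d/2}e^{-|y|_1/\sqrt t}.\tag{A.1}
\end{equation}
To see this, write
\[
P_t(y)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\exp\Big(-iy\cdot\xi+\frac td\sum_j(\cos\xi_j-1)\Big)\dd\xi
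\]
and shift each $\xi_j$ by $-i\operatorname{sgn}(y_j)/\sqrt t$. The integrand is then bounded by $Ce^{-|y|_1/\sqrt t-ct|\xi|^2}$, and taking the difference adds a factor of at most $C(|\xi|+t^{-1/2})$. We also use the local limit theorem \cite[Chapter 2]{LL10}, in the form
\begin{equation}\label{eq:hklow}
P_t(y)\geq ct^{-d/2}\qquad\text{for }t\geq1\text{ and }|y|_\infty\leq10\sqrt t.\tag{A.2}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
\textbf{Part (i)}: The function $1/\cosh x$ is comparable to $e^{-|x|}$ and dominates the modulus of its second derivative. This gives the statements about $\phi_k$. We have $A\chi_k=-(1-\cos(\pi/2\ell))\chi_k$ where $\chi_k>0$, and $A\chi_k\geq0$ elsewhere.

\smallskip\textbf{Part (ii)}: The kernels $\chi_k^\pm$ are bounded by $C2^{-kd}$ and supported in $\{|y|_\infty\leq4\cdot2^k\}$. All three bounds now follow from \eqref{eq:hk} and \eqref{eq:hklow}, using that $4^K-4^k\geq\frac344^K$.

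\smallskip\textbf{Part (iii)}: Let $t=r-4^k$. By part (ii), $\psi\leq C\phi_k$ and $P_{4^k}\leq C\phi_k$. If $j=k+1$, then $P_t\phi_k\leq e^{3\Lambda}\phi_k\leq C\phi_j$ by part (i), which suffices. If $j\geq k+2$, then $t\in[4^j/8,4^j]$. Summing \eqref{eq:hk} along a path gives
\[
|P_t(y-w)-P_t(y)|\leq C2^{-j}|w|_1e^{|w|_1/2^j}\phi_j(y).
\]
Since $\psi$ and $P_{4^k}$ are probabilities,
\begin{align*}
|P_t\psi(y)-P_r(y)|&=\Big|\sum_w\big(\psi(w)-P_{4^k}(w)\big)\big(P_t(y-w)-P_t(y)\big)\Big|\\
&\leq C2^{-j}\phi_j(y)\sum_w\phi_k(w)|w|_1e^{|w|_1/2^j}\leq C2^{k-j}\phi_j(y).\qedhere
\end{align*}
\end{proof}

\end{document}
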